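\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\df}{def}

\title{Finite determinacy and atoms of random pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
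We determine all pro-$p$ groups that occur with positive probability as
the quotient of a free pro-$p$ group by Haar random relators, for every
prime $p$ and all numbers of generators and relators. The infinite ones
are free groups and Demushkin groups whose orientation character has
infinite image. These groups and the finite $p$-groups are also exactly
the finitely determined groups, that is, the groups unchanged by all
sufficiently deep perturbations of a minimal set of relators. We compute
the atomic mass of the pro-$p$ version of the Liu--Wood measure in
positive deficiency. We also show that a finitely presented pro-$p$
group of positive deficiency which is neither free nor Demushkin has
continuum many non-isomorphic deformations of arbitrarily high order.
\end{abstract}

\section{Introduction}

This paper concerns two related questions about presentations of
pro-$p$ groups. A relator in a free pro-$p$ group is an infinite
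product of powers and commutators, of which a finite quotient sees
only an initial segment. One may ask when such a segment is enough to
fix the group up to isomorphism. Borrowing a term from singularity
theory \cite{Ma68}, we call this property \emph{finite determinacy}.
One may also choose the relators at random for Haar measure and ask
which groups appear with positive probability. These groups are the
\emph{atoms} of the resulting distribution.

Random presentations are the basic models in the non-abelian
Cohen--Lenstra heuristics. They were studied for profinite groups by
Dunfield and Thurston \cite{DT06} and for pro-$p$ groups by Boston
\cite{Bo08}, and Liu and Wood \cite{LW20} constructed their limits as
the number of generators grows. Variants modelling Galois groups appear
in \cite{BE11,BBH17,PR25}. In these works a finite group has an explicit
probability. The probability of an infinite group is only given as a
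limit over its finite quotients, and it depends on the growth of their
automorphism groups. For the full profinite group, see
\cite[Example~12.2]{LW20}. For pro-$p$ groups with more generators than
relators the limit can be positive, and to our knowledge it has remained
open for which groups this happens. We give a complete answer.

Throughout, $p$ is a prime and $F$ is the free pro-$p$ group on
$x_1,\ldots,x_d$. For $\br\in F^k$, let $G(\br)$ be the quotient of $F$
by the closed normal subgroup generated by the entries of $\br$. Write
$\mu_{d,k}(G)$ for the Haar measure of
$\{\br\in F^k:G(\br)\cong G\}$. The minimal numbers of generators and
relations of $G$ are $d(G)$ and $r(G)$, and its \emph{deficiency} is
$\df(G)=d(G)-r(G)$. We denote the Zassenhaus filtration by $D_n(G)$ and
call $G^{[n]}=G/D_{n+1}(G)$ the \emph{$n$-jet} of $G$. A group with
minimal presentation $G=G(\br)$ is \emph{finitely determined} if, for
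some $n$, we have $G(\bs)\cong G$ whenever $\bs\equiv\br$ modulo
$D_{n+1}(F)$. Finally, a \emph{Demushkin group} is a finitely generated
pro-$p$ group with $r(G)=1$ and nondegenerate cup product on
$H^1(G,\FF_p)$. It carries a canonical character $G\to\Z_p^\times$, its
\emph{orientation}. We say that the orientation is infinite if its
image is.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:main}
Let $G$ be a finitely presented pro-$p$ group, and put $d=d(G)$ and
$k=r(G)$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ is finitely determined.
\item $\mu_{d,k}(G)>0$.
\item There is a constant $C$ such that $G$ has at most $C|Q|^{d-k}$
epimorphisms onto each finite $p$-group $Q$.
\item $G$ is finite, free, or a Demushkin group with infinite
orientation.
\end{enumerate}
\end{theorem}

For Demushkin groups, the implication (4)$\Rightarrow$(1) follows from
their classification by Demushkin, Serre and Labute \cite{La67}, which
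brings the relator to a normal form by removing its higher terms one
after another. The new part of Theorem~\ref{thm:main} is the converse:
no other infinite group with at least one relation has a normal form
that absorbs all sufficiently deep terms. No hypothesis is made on the
cohomological dimension or on the initial forms of the relators.

The proof compares two growth estimates. Substitutions of the generators
that are close enough to the identity do not move the $n$-jets of the
relators, so they give many automorphisms of $G^{[n]}$. Condition (3)
turns this into a linear recursive inequality that bounds
$\log|G^{[n]}|$ from above. The Golod--Shafarevich inequality bounds
the same sequence from below. In positive deficiency with $k\geq1$, the
two bounds are incompatible unless $k=1$ and either the cup product is
nondegenerate or $d=2$. The remaining cases are decided by counting
metabelian quotients.

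Finite determinacy can be stated without reference to relators
(Proposition~\ref{prop:intrinsic}). It means that $G$ is characterized
by one of its jets among the groups of deficiency at least $\df(G)$.
It also means that, for some $n$, every finite $p$-group with the same
$n$-jet as $G$ is a quotient of $G$. In particular, a finite computation
together with a bound on the deficiency cannot identify an infinite
pro-$p$ group unless that group is free or Demushkin.

Our second result concerns the limit $\mu_u$ of the measures
$\mu_{d,d+u}$ as $d\to\infty$, which is the pro-$p$ version of the
measure of Liu and Wood. Put
\begin{equation}\label{eq:constants}
 \eta_m=\prod_{i=1}^m(1-p^{-i}),\qquad
 \theta_d=
 \begin{cases}
 \prod_{i=1}^{\lceil d/2\rceil}(1-p^{1-2i})
   &\text{if $p=2$ or $d$ is even},\\
 0&\text{otherwise},
 \end{cases}
\end{equation}
where $0\leq m\leq\infty$.

\begin{theorem}[Theorem~\ref{thm:limit}]\label{thm:main-limit}
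If $u\geq0$, the atoms of $\mu_u$ are the finite $p$-groups of
deficiency at least $-u$. If $u=-\delta<0$, they are the free pro-$p$
group of rank $\delta$ and the Demushkin groups on $\delta+1$ generators
with infinite orientation. In the latter case their total mass is
\[
 \frac{\eta_\infty}{\eta_\delta}
 \left(1+\frac{p\,\theta_{\delta+1}}{(p-1)(p^{\delta+1}-1)}\right).
\]
\end{theorem}

For example, the atoms of $\mu_{-1}$ have total mass
$\prod_{i\geq3}(1-p^{-i})$. The atoms of each $\mu_{d,k}$ are listed in
Theorem~\ref{thm:atoms}.

Where there are no atoms, there must be uncountably many groups.
Answering a question of Lubotzky, Snopce \cite{Sn16} constructed
uncountably many pairwise non-commensurable finitely presented pro-$p$
groups. His groups are uniform and metabelian. For isomorphism classes,
we find the same phenomenon around every group of positive deficiency,
with two exceptions.

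\begin{theorem}[Theorem~\ref{thm:moduli}]\label{thm:main-moduli}
Let $G$ be a finitely presented pro-$p$ group of positive deficiency
that is neither free nor Demushkin. For every $n$ there are
$2^{\aleph_0}$ pairwise non-isomorphic pro-$p$ groups with the same
$n$-jet and the same numbers of generators and relations as $G$.
\end{theorem}

Our method does not settle the following two refinements.

\begin{question}
\begin{enumerate}
\item Which commensurability classes have positive measure for
$\mu_{d,k}$?
\item Does the model of Boston and Ellenberg \cite{BE11} for tame
Galois groups have an infinite atom?
\end{enumerate}
\end{question}

The plan of the paper is the following. Section~\ref{sec:prelim} recalls
what we need about presentations, the Zassenhaus filtration and
Demushkin groups. Section~\ref{sec:count} classifies the groups that
satisfy condition (3). Section~\ref{sec:fd} completes the proof of
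Theorem~\ref{thm:main}. Section~\ref{sec:random} finds the atoms of the
random models, and Section~\ref{sec:moduli} treats deformations.
Subgroups are always closed, homomorphisms are continuous, and
generation is topological. We write $\Sur(G,Q)$ for the set of
epimorphisms $G\to Q$.

\section{Preliminaries}\label{sec:prelim}

This section contains the standard results used later. We first discuss
presentations and jets, then the growth of jets, and finally one-relator
groups.

\subsection{Presentations and jets}

Let $\Phi(G)=G^p[G,G]$ be the Frattini subgroup. For a normal subgroup
$N$ of $F$, put $N^*=N^p[N,F]$. Elements of $N$ generate it as a normal
subgroup if and only if they span $N/N^*$. If $N\subseteq\Phi(F)$, then
$d(F/N)=d$ and $r(F/N)=\dim_{\FF_p}N/N^*$. A presentation $G=G(\br)$
with $\br\in F^k$ is \emph{minimal} if $d=d(G)$ and $k=r(G)$. Every
finite presentation satisfies $d-k\leq\df(G)$. For these facts see
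\cite[\S3.9]{NSW08}.

Let $I_G$ be the augmentation ideal of $\FF_p[[G]]$. The Zassenhaus
filtration is
\[
 D_n(G)=\{g\in G:g-1\in I_G^n\}.
\]
For finitely generated $G$, these subgroups are open and form a
neighbourhood basis of $1$. We have $D_2(G)=\Phi(G)$, and an epimorphism
$G\to H$ maps $D_n(G)$ onto $D_n(H)$ \cite[Chapters~11--12]{DDMS99}.
We abbreviate $D_n(F)$ to $D_n$ and $I_F$ to $I$. The Magnus isomorphism
identifies $\FF_p[[F]]$ with
$\FF_p\langle\langle X_1,\ldots,X_d\rangle\rangle$, where $X_i=x_i-1$.

\begin{lemma}\label{lem:compact}
Let $G$ and $H$ be finitely generated pro-$p$ groups. If every $H^{[n]}$
is a quotient of $G$, then so is $H$. If $G^{[n]}\cong H^{[n]}$ for all
$n$, then $G\cong H$.
\end{lemma}
\begin{proof}
The sets $\Sur(G,H^{[n]})$ form an inverse system of nonempty finite
sets, and an element of the limit is an epimorphism $G\to H$. The second
statement follows in the same way from the sets of isomorphisms
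$G^{[n]}\to H^{[n]}$.
\end{proof}

The group $G(\bs)^{[n]}$ depends only on $\bs$ modulo $D_{n+1}$. By
Lemma~\ref{lem:compact}, the set $\{\bs\in F^k:G(\bs)\cong G\}$ is
therefore closed, and $\mu_{d,k}(G)$ is defined.

\subsection{The Golod--Shafarevich inequality}

For a finitely generated pro-$p$ group $G$, put
$\ell_n=\ell_n(G)=\log_p|G^{[n]}|$.

\begin{prop}\label{prop:gs}
Let $G=G(\br)$ with $r_j\in D_{m_j}$ and $m_j\geq2$ for
$1\leq j\leq k$. If $0<t<1$ and $\sum_n\ell_nt^n<\infty$, then
\[
 1-dt+\sum_{j=1}^kt^{m_j}>0.
\]
\end{prop}
\begin{proof}
Let $h(T)=\sum_n\dim(I_G^n/I_G^{n+1})T^n$. We use the formula of
Jennings and Lazard and the Golod--Shafarevich inequality
\cite[\S\S2--3]{Er12}. They state that
\[
 h(T)=\prod_{n\geq1}
 \left(\frac{1-T^{pn}}{1-T^n}\right)^{\ell_n-\ell_{n-1}},
 \qquad
 \frac{\bigl(1-dT+\sum_jT^{m_j}\bigr)h(T)}{1-T}\geq\frac1{1-T},
\]
the inequality being coefficientwise. The first formula gives
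$\log h(t)\leq(1-t)^{-1}\sum_n\ell_nt^n<\infty$. We may therefore
evaluate the second at $T=t$.
\end{proof}

\subsection{Demushkin groups}\label{sec:demushkin}

For $r\in\Phi(F)$, define a matrix $b(r)=(b_{ij})$ over $\FF_p$ by
\[
 r-1\equiv\sum_{i,j}b_{ij}X_iX_j\pmod{I^3}.
\]
The map $b$ is a homomorphism with kernel $D_3$. Its values on $p$-th
powers and commutators show that its image consists of all alternating
matrices when $p$ is odd, and of all symmetric matrices when $p=2$. A
change of basis of $F$ changes $b(r)$ by the corresponding congruence.
For $r\neq1$, the matrix $b(r)$ represents the cup product of $G(r)$ up
to sign \cite[(3.9.13)]{NSW08}. Hence $G(r)$ is a Demushkin group if and
only if $b(r)$ is invertible.

Let $A$ be a commutative local profinite ring with maximal ideal
$\mathfrak m$ and residue field $\FF_p$. The matrices
\[
 (a,v)=\begin{pmatrix}v&a\\0&1\end{pmatrix},
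 \qquad a\in A,\quad v\in1+\mathfrak m,
\]
form a pro-$p$ group $A\rtimes(1+\mathfrak m)$. We call a character
$\chi:F\to1+\mathfrak m$ \emph{admissible for $r$} if, for all
$a_1,\ldots,a_d\in A$, the homomorphism
$x_i\mapsto(a_i,\chi(x_i))$ kills $r$. Equivalently, $\chi(r)=1$ and
every crossed homomorphism $F\to A(\chi)$ vanishes on $r$. This
condition does not depend on the basis.

\begin{theorem}[{\cite[Proposition~6, Theorems~2 and~4]{La67}}]
\label{thm:labute}
Let $r\in\Phi(F)$ with $b(r)$ invertible.
\begin{enumerate}
\item Exactly one character $\chi_r:F\to1+p\Z_p$ is admissible for $r$.
It is the orientation of $G(r)$.
\item The isomorphism class of $G(r)$ is determined by $d$ and the
subgroup $\chi_r(F)$ of $\Z_p^\times$.
\end{enumerate}
\end{theorem}

In particular, there are only countably many Demushkin groups. For odd
$p$, the integer $d$ is even and the groups are
\begin{equation}\label{eq:demushkin}
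 G_{d,q}=G\bigl(x_1^q[x_1,x_2][x_3,x_4]\cdots[x_{d-1},x_d]\bigr),
 \qquad q\in\{0,p,p^2,\ldots\}
\end{equation}
\cite[(3.9.11)]{NSW08}. The group $G_{d,q}$ has abelianization
$\Z_p/q\Z_p\times\Z_p^{d-1}$, and its orientation has image $1+q\Z_p$.

\section{Groups with few epimorphisms}\label{sec:count}

In this section we prove the main implication of
Theorem~\ref{thm:main}. We test the bound on epimorphisms on two
families of finite groups: the jets of $G$, and groups of affine
transformations of finite local rings.

\begin{prop}\label{prop:few}
Let $G$ be a finitely presented pro-$p$ group. Suppose that there is a
constant $C\geq1$ with
\begin{equation}\label{eq:bound}
 |\Sur(G,Q)|\leq C|Q|^{\df(G)}
\end{equation}
for every finite $p$-group $Q$. Then $G$ is finite, free, or a Demushkin
group with infinite orientation.
\end{prop}

For the rest of the section, $G$ satisfies \eqref{eq:bound}, and
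$G=G(\br)$ is a minimal presentation with $\br\in F^k$. The first lemma
is a special case of a theorem of Ledermann and Neumann \cite{LN56}.

\begin{lemma}\label{lem:nonpositive}
If $d\leq k$, then $G$ is finite.
\end{lemma}
\begin{proof}
Every finite quotient $Q$ of $G$ satisfies
$|\Aut(Q)|\leq|\Sur(G,Q)|\leq C$. So the centre of $Q$ has index at most
$C$, and $|[Q,Q]|$ is bounded by Schur's theorem. The same inequality,
applied to cyclic quotients, bounds the exponent of $Q/[Q,Q]$. As $Q$
has $d$ generators, $|Q|$ is bounded independently of $Q$.
\end{proof}

The next lemma is the upper bound on the growth of jets.

\begin{lemma}\label{lem:jets}
Let $e_1,\ldots,e_d\in\{1,2\}$. Suppose that, for all $i$ and $j$, every
monomial of $r_j-1$ that contains $X_i$ has degree at least $e_i+1$. Then
\begin{equation}\label{eq:recursion}
 k\,\ell_n\leq\sum_{i=1}^d\ell_{n-e_i}+\log_pC\qquad(n\geq3).
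\end{equation}
Consequently, for $0<t<1$,
\begin{equation}\label{eq:test}
 \sum_{i=1}^dt^{e_i}<k\quad\Longrightarrow\quad1-dt+kt^2>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $n\geq3$ and choose any $u_i\in D_{n+1-e_i}$. These elements lie in
$\Phi(F)$, so $x_i\mapsto x_iu_i$ defines an automorphism $\alpha$ of
$F$. It satisfies $\alpha(X_i)-X_i\in I^{n+1-e_i}$. For a monomial
$w=X_{i_1}\cdots X_{i_m}$ of $r_j-1$, we have
\[
 \alpha(w)-w=\sum_{h=1}^m\alpha(X_{i_1}\cdots X_{i_{h-1}})
 \bigl(\alpha(X_{i_h})-X_{i_h}\bigr)X_{i_{h+1}}\cdots X_{i_m}.
\]
The $h$-th term lies in $I^{m+n-e_{i_h}}$, which is contained in
$I^{n+1}$ by hypothesis. Hence $\alpha(r_j)-r_j\in I^{n+1}$, that is,
$\alpha(r_j)\equiv r_j$ modulo $D_{n+1}$.

It follows that $x_i\mapsto x_iu_i$ induces an epimorphism
$G\to G^{[n]}$. The image of $u_i$ in $G^{[n]}$ can be any element of
$D_{n+1-e_i}(G)/D_{n+1}(G)$, a group of order
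$p^{\ell_n-\ell_{n-e_i}}$. Different tuples of images give different
epimorphisms. By \eqref{eq:bound},
\[
 \sum_{i=1}^d(\ell_n-\ell_{n-e_i})\leq(d-k)\ell_n+\log_pC,
\]
which is \eqref{eq:recursion}.

Now put $S_M=\sum_{n=1}^M\ell_nt^n$. Multiplying \eqref{eq:recursion} by
$t^n$ and summing over $3\leq n\leq M$ gives
\[
 \Bigl(k-\sum_{i=1}^dt^{e_i}\Bigr)S_M
 \leq k(\ell_1+\ell_2)+\frac{\log_pC}{1-t}.
\]
If $\sum_it^{e_i}<k$, the sums $S_M$ are bounded, and
Proposition~\ref{prop:gs} applies with all $m_j=2$.
\end{proof}

For one-relator groups we also use metabelian quotients.

\begin{lemma}\label{lem:affine}
Suppose that $k=1$, with relator $r$. Let $A$ be a finite commutative
local ring with residue field $\FF_p$, and let $\chi:F\to1+\mathfrak m$
be admissible for $r$. If $\chi(x_1)=1$ and $H=\chi(F)$ generates the
additive group of $A$, then
\[
 |A|\leq2C|H|^{d-1}.
\]
\end{lemma}
\begin{proof}
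Each $(a_1,\ldots,a_d)\in A^d$ gives a homomorphism $G\to A\rtimes H$
sending $x_i$ to $(a_i,\chi(x_i))$. Its image maps onto $H$ and contains
$(a_1,1)$, so it contains the conjugates $(ha_1,1)$ for all $h\in H$. If
$a_1$ is a unit, these generate $A$ and the homomorphism is surjective.
At least half of the elements of $A$ are units. Thus \eqref{eq:bound}
gives $|A|^d/2\leq C(|A||H|)^{d-1}$.
\end{proof}

\begin{lemma}\label{lem:two}
If $d=2$ and $k=1$, then $G$ is a Demushkin group.
\end{lemma}
\begin{proof}
The image of the relator $r$ in $F/[F,F]\cong\Z_p^2$ is a multiple of a
primitive vector. We may therefore choose the basis so that $r$ lies in
the normal subgroup generated by $x_1$. Then $b_{22}=0$, and
$\det b(r)=\pm b_{21}^2$. Suppose, for a contradiction, that $b_{21}=0$.

Let $\Lambda=\Z_p[[T]]$, and define $\chi(x_1)=1$ and $\chi(x_2)=1+T$.
Under $x_i\mapsto(a_i,\chi(x_i))$ with $a_i\in\Lambda$, the upper right
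entry of the image of $r$ is $\Lambda$-linear in $(a_1,a_2)$. The image
is trivial when $a_1=0$. Hence it equals $(a_1\Delta,1)$ for some
$\Delta\in\Lambda$, the Alexander series of $r$. So $\chi$ becomes
admissible for $r$ over every nonzero finite quotient $A$ of
$\Lambda/(\Delta)$. Such a ring is additively generated by the powers
of $1+T$, and Lemma~\ref{lem:affine} gives
\begin{equation}\label{eq:order}
 |A|\leq2C\cdot(\text{order of $1+T$ in $A^\times$}).
\end{equation}

To compute $\Delta$ modulo $(p,T^2)$, take $(a_1,a_2)=(1,0)$ and work
over $\FF_p[T]/(T^2)$. In terms of matrix units, $X_1\mapsto E_{12}$ and
$X_2\mapsto TE_{11}$. The only monomial of degree at least two with
nonzero image is $X_2X_1\mapsto TE_{12}$. Therefore
$\Delta\equiv b_{21}T=0$ modulo $(p,T^2)$.

If $p$ divides $\Delta$, take $A=\FF_p[T]/(T^{p^n})$. It has $p^{p^n}$
elements, and $1+T$ has order $p^n$. This contradicts \eqref{eq:order}
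for large $n$.

Otherwise, $\Delta$ modulo $p$ has finite $T$-adic order $\lambda\geq2$.
By the Weierstrass preparation theorem, $\Lambda/(\Delta)$ is free of
rank $\lambda$ over $\Z_p$. So $A=\Lambda/(\Delta,p^n)$ has
$p^{\lambda n}$ elements. Fix $c$ with $p^c\geq\lambda$. Then
$(1+T)^{p^c}\in1+pA$, and hence $(1+T)^{p^{c+n}}=1$ in $A$. Now
\eqref{eq:order} gives $p^{\lambda n}\leq2Cp^{c+n}$, which again fails
for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
If $k=0$, then $G$ is free. If $k\geq d$, then $G$ is finite by
Lemma~\ref{lem:nonpositive}. Assume that $1\leq k\leq d-1$.

\emph{There is only one relator.}
Suppose that $k\geq2$, so that $d\geq3$. Since $r_j-1\in I^2$,
Lemma~\ref{lem:jets} applies with all $e_i=1$. For $t=1/(d-1)$ we have
$dt\leq3/2<k$, whereas
\[
 1-dt+kt^2\leq1-dt+(d-1)t^2=(1-t)\bigl(1-(d-1)t\bigr)=0.
\]
This contradicts \eqref{eq:test}. Hence $G=G(r)$ for a single
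$r\in\Phi(F)$.

\emph{The matrix $b(r)$ is invertible.}
By Lemma~\ref{lem:two}, we may assume that $d\geq3$. Suppose that $b(r)$
is singular. It is symmetric or alternating, so after a change of basis
its last row and column vanish. Then Lemma~\ref{lem:jets} applies with
$e_1=\cdots=e_{d-1}=1$ and $e_d=2$. The polynomial $1-dt+t^2$ is negative
at $t=1/2$, so it has a root $t$ with $0<t<1/2$. For this root,
\[
 (d-1)t+t^2=1-t+2t^2<1.
\]
This contradicts \eqref{eq:test}. Hence $G$ is a Demushkin group.

\emph{The orientation is infinite.}
Otherwise $\chi_r(F)$ is a finite subgroup of $1+p\Z_p$, so it is
contained in $\{\pm1\}$. Since $d\geq2$, there is a basis with
$\chi_r(x_1)=1$. Apply Lemma~\ref{lem:affine} to the reduction of
$\chi_r$ to $A=\Z/p^n\Z$. It gives $p^n\leq2^dC$ for every $n$, which is
impossible.
\end{proof}

\section{Finite determinacy}\label{sec:fd}

We now prove the finite-determinacy criterion. We begin by showing that
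the property belongs to the group and not to the chosen minimal
presentation. Necessity then follows from Section~\ref{sec:count} and a
first moment computation. For sufficiency, we show that the orientation
of a Demushkin group varies continuously with the relator.

\begin{definition}
Let $n\geq1$. A tuple $\br\in F^k$ is \emph{$n$-determined} if
$G(\bs)\cong G(\br)$ for every $\bs\in F^k$ with $s_j\equiv r_j$ modulo
$D_{n+1}$ for all $j$. It is \emph{finitely determined} if this holds
for some $n$. A finitely presented pro-$p$ group is \emph{finitely
determined} if the tuple of relators of a minimal presentation is.
\end{definition}

\begin{prop}\label{prop:intrinsic}
For a minimal presentation $G=G(\br)$, the following conditions are
equivalent:
\begin{enumerate}
\item $\br$ is finitely determined.
\item For some $n$, every finite $p$-group $Q$ with
$Q^{[n]}\cong G^{[n]}$ is a quotient of $G$.
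\item For some $n$, every finitely presented pro-$p$ group $H$ with
$H^{[n]}\cong G^{[n]}$ and $\df(H)\geq\df(G)$ is isomorphic to $G$.
\end{enumerate}
\end{prop}

The proof rests on the following lemma, which is in the spirit of
Stallings' theorem on homology and central series \cite{St65}.

\begin{lemma}\label{lem:independent}
Let $G=G(\br)=F/N$ be a minimal presentation. For all sufficiently large
$n$, the following holds. If $M$ is a normal subgroup of $F$ with
$MD_{n+1}=ND_{n+1}$, and if $s_j\in M\cap r_jD_{n+1}$ for
$1\leq j\leq k$, then $s_1,\ldots,s_k$ are linearly independent in
$M/M^*$.
\end{lemma}
\begin{proof}
The groups $N\cap N^*D_{n+1}$ decrease to $N^*$, which has finite index
in $N$. So they equal $N^*$ for large $n$. Since $M$ and $N$ have the
same image in $F/D_{n+1}$, so do $M^*$ and $N^*$. If
$\prod_js_j^{c_j}\in M^*$, it follows that
$\prod_jr_j^{c_j}\in N\cap N^*D_{n+1}=N^*$. By minimality, $p$ divides
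every $c_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intrinsic}]
Write $G=F/N$.

\emph{(1)$\Rightarrow$(2).}
Let $\br$ be $n$-determined, and let $Q^{[n]}\cong G^{[n]}$. Lift the
resulting epimorphism $F\to Q^{[n]}$ to a homomorphism $F\to Q$. The lift
is surjective because $D_{n+1}(Q)\subseteq\Phi(Q)$, and its kernel $W$
satisfies $WD_{n+1}=ND_{n+1}$. Choose $s_j\in W\cap r_jD_{n+1}$. Then $Q$
is a quotient of $G(\bs)\cong G$.

\emph{(2)$\Rightarrow$(3).}
Condition (2) persists when $n$ is increased, so we may take $n\geq1$
as in Lemma~\ref{lem:independent}. Let $H$ be as in (3). By (2), each
$H^{[m]}$ with $m\geq n$ is a quotient of $G$. By
Lemma~\ref{lem:compact}, we have $H\cong F/M$ with $N\subseteq M$.
Comparing the orders of the $n$-jets gives $MD_{n+1}=ND_{n+1}$. In
particular $M\subseteq\Phi(F)$, so $d(H)=d$ and
$\dim M/M^*=r(H)\leq k$. By Lemma~\ref{lem:independent}, the elements
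$r_1,\ldots,r_k$ span $M/M^*$. Thus $M=N$.

\emph{(3)$\Rightarrow$(1).}
If $\bs\equiv\br$ modulo $D_{n+1}$, then $G(\bs)$ has the same $n$-jet as
$G$ and deficiency at least $d-k$.
\end{proof}

The next two lemmas supply the finitely determined groups.

\begin{lemma}\label{lem:finite}
If $\br\in F^k$ and $G(\br)$ is finite, then $\br$ is finitely
determined.
\end{lemma}
\begin{proof}
Write $G(\br)=F/N$. The subgroup $N$ is open, hence finitely generated,
so $N^*$ is open and contains some $D_{n+1}$. A tuple congruent to $\br$
modulo $D_{n+1}$ lies in $N$ and spans $N/N^*$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $r\in\Phi(F)$. If $b(r)$ is invertible and $\chi_r(F)$ is infinite,
then $r$ is finitely determined.
\end{lemma}
\begin{proof}
For $s\in rD_3$ we have $b(s)=b(r)$, so $\chi_s$ is defined. Identify
characters $F\to1+p\Z_p$ with points of the compact space
$(1+p\Z_p)^d$. The pairs $(s,\chi)$ with $\chi$ admissible for $s$ form a
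closed subset of $rD_3\times(1+p\Z_p)^d$. By
Theorem~\ref{thm:labute}(1), this subset is the graph of
$s\mapsto\chi_s$. A map to a compact space with closed graph is
continuous.

The group $H=\chi_r(F)$ is an infinite closed subgroup of $\Z_p^\times$.
So both $H$ and $\Phi(H)=H^p$ are open in $\Z_p^\times$. For $s$ close
enough to $r$, we therefore have $\chi_s(x_i)\in\chi_r(x_i)\Phi(H)$ for
all $i$. Then $\chi_s(F)=H$, and $G(s)\cong G(r)$ by
Theorem~\ref{thm:labute}(2).
\end{proof}

We also need the usual first moment of a random presentation; compare
\cite{DT06,LW20}.

\begin{lemma}\label{lem:moment}
For all $d,k\geq0$, every finitely generated pro-$p$ group $G$ and every
finite $p$-group $Q$,
\[
 \mu_{d,k}(G)\,|\Sur(G,Q)|\leq|Q|^{d-k}.
\]
\end{lemma}
\begin{proof}
An epimorphism $F\to Q$ kills a Haar random tuple $\bs\in F^k$ with
probability $|Q|^{-k}$. So the expected value of $|\Sur(G(\bs),Q)|$ is
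$|\Sur(F,Q)|\,|Q|^{-k}\leq|Q|^{d-k}$. The left side of the assertion is
the contribution of the event $G(\bs)\cong G$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $G$ be a finitely presented pro-$p$ group, and put $d=d(G)$ and
$k=r(G)$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ is finitely determined.
\item $\mu_{d,k}(G)>0$.
\item $G$ satisfies \eqref{eq:bound} for some constant $C$.
\item $G$ is finite, free, or a Demushkin group with infinite
orientation.
\end{enumerate}
\end{theorem}
\begin{proof}
Nonempty open subsets of $F^k$ have positive measure, so (1) implies
(2). Lemma~\ref{lem:moment} shows that (2) implies (3), and
Proposition~\ref{prop:few} shows that (3) implies (4). Finally, a minimal
presentation of a free group has no relators, and the other groups in
(4) are finitely determined by Lemmas~\ref{lem:finite}
and~\ref{lem:open}.
\end{proof}

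\begin{example}
Let $p$ be odd and $q\neq0$. The relator in \eqref{eq:demushkin} is
$n$-determined if and only if $n\geq q$. Indeed, $D_{q+1}$ is contained
in $D_3$ and maps into $pq\,\Z_p^d$ in the abelianization of $F$. A
perturbation in $D_{q+1}$ thus preserves both $b(r)$ and the invariant
$q$. On the other hand, $x_1^q\in D_q$, and deleting this factor changes
the abelianization.
\end{example}

\begin{example}
Finite determinacy is not preserved by free pro-$p$ products. The groups
$\Z/p\Z$, $\Z_p$ and $G_{2,p}$ (for odd $p$) are finitely determined.
The free products of $\Z_p$ with $\Z/p\Z$ and with $G_{2,p}$ are not,
since they are infinite one-relator groups with singular matrix $b(r)$.
\end{example}

\section{Applications to random pro-\texorpdfstring{$p$}{p} groups}
\label{sec:random}

A random presentation need not be minimal. In this section we remove the
superfluous generators, list the atoms for all $d$ and $k$, and then let
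the number of generators tend to infinity.

\begin{theorem}\label{thm:atoms}
Let $d,k\geq0$. A pro-$p$ group $G$ satisfies $\mu_{d,k}(G)>0$ if and
only if $d(G)\leq d$ and one of the following holds:
\begin{enumerate}
\item $G$ is finite and $\df(G)\geq d-k$.
\item $d>k$ and $G$ is free of rank $d-k$.
\item $d>k$ and $G$ is a Demushkin group with infinite orientation and
$d(G)=d-k+1$.
\end{enumerate}
\end{theorem}

Let $\nu_{e,m}$ be the distribution of the quotient of a free pro-$p$
group of rank $e$ by $m$ independent Haar random elements of its Frattini
subgroup. The following reduction is standard; for the version with an
involution, see \cite{PR25}.

\begin{lemma}\label{lem:mixture}
Put $u=k-d$. Then
\[
 \mu_{d,k}=\sum_{e=\max\{0,-u\}}^{d}
 \frac{p^{-e(e+u)}\,\eta_d\,\eta_{d+u}}{\eta_{d-e}\,\eta_e\,\eta_{e+u}}\;
 \nu_{e,e+u}.
\]
\end{lemma}
\begin{proof}
The displayed coefficient is the probability that a uniformly random
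$d\times k$ matrix over $\FF_p$ has rank $d-e$. Condition on the images
of $s_1,\ldots,s_k$ in $F/\Phi(F)$, and suppose that they span a space of
dimension $d-e$. After reordering, the first $d-e$ of them are linearly
independent. Condition also on $s_1,\ldots,s_{d-e}$. These elements
belong to a basis of $F$, so killing them leaves a free group $F'$ of
rank $e$. The other $e+u$ relators are independent, and each is uniformly
distributed in a coset of $\Phi(F)$ that maps onto $\Phi(F')$. Their
images are thus independent Haar random elements of $\Phi(F')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
Suppose that $\mu_{d,k}(G)>0$. Then $G$ has a presentation with $d$
generators and $k$ relators, so $d(G)\leq d$ and $\df(G)\geq d-k$. By
Lemma~\ref{lem:moment}, $G$ satisfies \eqref{eq:bound}. If $G$ is finite,
we are in case (1). Otherwise, Proposition~\ref{prop:few} shows that $G$
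is free or Demushkin with infinite orientation, and $\delta=\df(G)$ is
positive. Then $G$ maps onto $\Z_p^\delta$, so
$|\Sur(G,\Z/p^n\Z)|\geq p^{n\delta}/2$ for all $n$. Now
Lemma~\ref{lem:moment} gives $\delta\leq d-k$. Hence $\delta=d-k$, and we
are in case (2) or (3).

Conversely, let $G$ be as in the statement, and put $e=d(G)$ and
$m=e+k-d$. In cases (2) and (3) we have $m=r(G)$. In case (1) we have
$m\geq r(G)$, and we extend a minimal presentation by trivial relators.
By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:finite}, the resulting
$m$-tuple is finitely determined. Therefore $\nu_{e,m}(G)>0$, and
$\mu_{d,k}(G)>0$ by Lemma~\ref{lem:mixture}.
\end{proof}

Fix an integer $u$. The coefficients in Lemma~\ref{lem:mixture} are at
most $\eta_\infty^{-3}p^{-e(e+u)}$. By dominated convergence, the
measures $\mu_{d,d+u}$ converge in total variation, as $d\to\infty$, to
\begin{equation}\label{eq:limit}
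 \mu_u=\sum_{e\geq\max\{0,-u\}}
 \frac{p^{-e(e+u)}\,\eta_\infty}{\eta_e\,\eta_{e+u}}\;\nu_{e,e+u}.
\end{equation}

\begin{theorem}\label{thm:limit}
If $u\geq0$, the atoms of $\mu_u$ are the finite $p$-groups of deficiency
at least $-u$. If $u=-\delta<0$ and $d=\delta+1$, the atoms are as
follows.
\begin{enumerate}
\item The free pro-$p$ group of rank $\delta$, with mass
$\eta_\infty/\eta_\delta$.
\item The Demushkin groups on $d$ generators with infinite orientation,
with total mass
\[
 \frac{\eta_\infty}{\eta_\delta}\cdot
 \frac{p\,\theta_d}{(p-1)(p^d-1)}.
\]
\end{enumerate}
For $p$ odd, $d$ even and $q\neq0$, the individual masses in \textup{(2)}
are
\[
 \mu_u(G_{d,q})=\frac{\eta_\infty}{\eta_\delta}\cdot
 \frac{p\,\theta_d}{(p-1)\,q^d}.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mixture} and \eqref{eq:limit}, a group is an atom of
$\mu_u$ if and only if it is an atom of $\mu_{n,n+u}$ for all large $n$.
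So the lists follow from Theorem~\ref{thm:atoms}. The mass in (1) is the
coefficient of $\nu_{\delta,0}$ in \eqref{eq:limit}. The coefficient of
$\nu_{d,1}$ is
\begin{equation}\label{eq:weight}
 \frac{p^{-d}\eta_\infty}{\eta_d\,\eta_1}
 =\frac{\eta_\infty}{\eta_\delta}\cdot\frac{p}{(p-1)(p^d-1)}.
\end{equation}

Let $s$ be Haar random in $\Phi(F)$. By Subsection~\ref{sec:demushkin},
$b(s)$ is a uniformly random alternating matrix if $p$ is odd, and a
uniformly random symmetric matrix if $p=2$. Such a matrix is invertible
with the probability $\theta_d$ given in \eqref{eq:constants}
\cite{Mac69}. There are countably many Demushkin groups on $d$
generators, and those with finite orientation have measure zero. Hence
the remaining ones have total $\nu_{d,1}$-measure $\theta_d$, which
proves (2).

Let $p$ be odd, and let $v(s)\in p\Z_p^d$ be the image of $s$ in the
abelianization of $F$. The homomorphism $b$ vanishes on $p$-th powers,
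and $v$ vanishes on commutators. So $(b,v)$ maps onto the product of the
two images, and $b(s)$ and $v(s)$ are independent. We have
$G(s)\cong G_{d,q}$ exactly when $b(s)$ is invertible and
$v(s)\in q\Z_p^d\setminus pq\,\Z_p^d$. This event has probability
$\theta_d(p^d-1)q^{-d}$. Multiplying by \eqref{eq:weight} gives the last
formula.
\end{proof}

\section{Deformations of presentations}\label{sec:moduli}

Theorem~\ref{thm:criterion} says that, outside a short list, an
arbitrarily deep perturbation of the relators can change the group. We
conclude by counting the groups obtained in this way. Near a minimal
presentation of a free or Demushkin group there are only countably many.
In all other cases where the nearby groups are infinite, there are as
many as possible.

\begin{theorem}\label{thm:moduli}
Let $G=G(\br)$ be a minimal presentation, with $\br\in F^k$, of a group
that is neither free nor Demushkin. Assume that $G(\bs)$ is infinite for
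all $\bs$ in a neighbourhood of $\br$; this holds whenever $d>k$. Then,
for every $n$, there are $2^{\aleph_0}$ pairwise non-isomorphic pro-$p$
groups $H$ with
\[
 d(H)=d,\qquad r(H)=k,\qquad H^{[n]}\cong G^{[n]}.
\]
\end{theorem}
\begin{proof}
If $d>k$, every $G(\bs)$ has infinite abelianization. In general, let $B$
be the set of tuples congruent to $\br$ modulo $D_{n+1}$. Increasing $n$,
we may assume that $n\geq2$, that Lemma~\ref{lem:independent} applies,
and that $G(\bs)$ is infinite for all $\bs\in B$.

Let $\bs\in B$. Then $G(\bs)^{[n]}=G^{[n]}$, and the presentation
$G(\bs)$ is minimal by Lemma~\ref{lem:independent}. Since $k\geq1$, the
group $G(\bs)$ is not free. It is not Demushkin either: this is clear for
$k\geq2$, and for $k=1$ the matrix $b(s_1)=b(r_1)$ is singular. By
Theorem~\ref{thm:criterion}, each isomorphism class meets $B$ in a null
set. As $B$ has positive measure, uncountably many classes meet it.

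For each $m$, let $J_m$ be the finite discrete set of isomorphism classes
of quotients of $F^{[m]}$. The map
\[
 B\longrightarrow\prod_{m\geq1}J_m,\qquad
 \bs\longmapsto\bigl(G(\bs)^{[m]}\bigr)_{m\geq1},
\]
is continuous. By Lemma~\ref{lem:compact}, its image is in bijection with
the set of classes that meet $B$. This image is an uncountable compact
metrizable space, so it has cardinality $2^{\aleph_0}$.
\end{proof}

\begin{corollary}
For all $d\geq2$ and $k\geq1$, there are $2^{\aleph_0}$ isomorphism
classes of pro-$p$ groups $H$ with $d(H)=d$ and $r(H)=k$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:gs}, applied to $F$ with no relators and $t=1/2$,
shows that the dimensions of the spaces $D_m/D_{m+1}$ are unbounded.
Choose $m\geq3$ with $\dim D_m/D_{m+1}\geq k$ and $k(2/3)^m\leq1/3$. Let
$r_1,\ldots,r_k\in D_m$ be linearly independent modulo $D_{m+1}$, and
write $G(\br)=F/N$. Since $N^*\subseteq D_{m+1}$, this presentation is
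minimal. The group is not free, and it is not Demushkin because
$m\geq3$. For $t=2/3$ we have $1-dt+kt^m\leq0$. By
Proposition~\ref{prop:gs}, $G(\bs)$ is infinite whenever all $s_j$ lie in
$D_m$. Now apply Theorem~\ref{thm:moduli}.
\end{proof}

\end{document}
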